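\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact memory capacity of driven continuous attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place cell networks store many spatial maps, and in each of them a droplet of activity must keep up with a moving sensory signal. The number of maps that $N$ neurons can support in this way has been estimated, using a fitted effective temperature, to scale as $N/(\ln N)^2$. Here, we determine this non-equilibrium capacity from the equations of the individual neurons. For Hebbian synapses of range $p$, with $\ln N\ll p\ll N$, we prove that accurate retrieval at speed $v$ has a sharp threshold at $\alpha_c(v)N/\ln(N/p)$ maps, and we give $\alpha_c(v)$ in closed form. It follows that a driven network can hold a number of maps proportional to $N$. We also prove that clipped synapses support at least of order $N/\ln N$ maps, and that the earlier scaling law fails when $p$ is held fixed.
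\end{abstract}

\maketitle

Hippocampal place cells \cite{OKeefe} are commonly modeled as a continuous attractor. Local excitation and global inhibition confine activity to a droplet, whose position encodes that of the animal \cite{Amari,Samsonovich}. One set of neurons can hold maps of many environments, at the cost of crosstalk between them. For a droplet at rest, the resulting capacity has been computed by replica and related methods \cite{Battaglia,Monasson,Centonze}. In particular, Battaglia and Treves found that the number of maps per neuron falls as the inverse logarithm of the ratio of map size to droplet size \cite{Battaglia}.

An animal, however, moves. When one map is stored, the locking of a droplet to a moving input is well understood \cite{Folias,Fung}. Zhong, Lu, Schwab and Murugan \cite{Zhong} asked how many maps can be stored if the droplet is to be dragged across a whole map at speed $v$. They obtained
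\begin{equation}
M_c\sim [v\,\Delta E(v)]^2\,\frac{N}{(\ln N)^2},
\label{eq:old}
\end{equation}
where $\Delta E$ is the barrier against escape from the input. Their argument treats the droplet as rigid, replaces crosstalk by a temperature inferred from simulations, and fits three parameters. Spalla, Cornacchia and Treves \cite{Spalla} later studied droplets that propel themselves through asymmetric synapses, analytically under extreme dilution and numerically otherwise, and found that motion can enhance capacity. To our knowledge, Eq.~\eqref{eq:old} remains the only capacity formula for an externally driven network, and no such capacity has been proved.

Here, we prove a capacity formula for the full driven dynamics, with no free parameters. It exceeds Eq.~\eqref{eq:old} by a factor that ranges from order $\ln N$ to order $(\ln N)^2$ as the range of the synapses grows.

Our approach rests on two facts: (a) below capacity, the edges of a stably locked droplet are insensitive to crosstalk; (b) crosstalk instead ends retrieval by igniting distant neurons, at a load that can be computed exactly. We first describe the driven droplet and the crosstalk it generates, and then state the capacity. Finally, we turn to clipped synapses and to the fixed-range limit in which Eq.~\eqref{eq:old} was proposed. All proofs are in the Appendices.

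\subsection*{Place cell networks with many maps}

We use the dynamics of Ref.~\cite{Zhong},
\begin{equation}
\frac{di_n}{dt}=-\frac{i_n}{\tau}+\sum_{k\neq n}J_{nk}f(i_k)+I^{\rm ext}_n(t)+\eta^{\rm int}_n(t),
\qquad f(i)=\frac1{1+e^{-i/i_0}},
\label{eq:eom}
\end{equation}
where the $\eta^{\rm int}_n$ are independent white noises. Each map $\mu=1,\dots,M$ arranges the neurons on a ring of $N$ sites through an independent, uniformly random permutation $\pi^\mu$. Let $A^\mu_{nk}=1$ if $n\ne k$ are at most $p$ sites apart in map $\mu$, and $A^\mu_{nk}=0$ otherwise. Two given neurons are neighbors in a map with probability $q=2p/(N-1)$.

Ref.~\cite{Zhong} sums the maps in its main text and clips the sum in its appendix. We treat both rules, with $0<\epsilon<1$:
\begin{align}
\text{Hebbian:}\quad J_{nk}&=J\Big[\sum_\mu A^\mu_{nk}-(M-1)q-\epsilon\Big],\label{eq:hebb}\\
\text{clipped:}\quad J_{nk}&=J\Big[\max_\mu A^\mu_{nk}-\epsilon\Big].\label{eq:clip}
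\end{align}
In Eq.~\eqref{eq:hebb} we have chosen the uniform inhibition to cancel the mean excitation from the other maps, as in Ref.~\cite{Battaglia}.

To study retrieval of map 1, label the neurons by their positions in it. Measure time in units of $\tau$ and length in units of $p$, and put $u_n=i_n/(Jp\tau)$. The input is a cup moving at speed $v>0$, namely $I^{\rm ext}_n=Jp\,I(\xi_n)$ with
\[
I(\xi)=d\,(w-|\xi|)_+,\qquad \xi_n(t)=n/p-vt .
\]
Lengths are reduced modulo $N/p$ to $[-N/2p,N/2p)$, and a lap of the map takes time $N/(pv)$. Eq.~\eqref{eq:eom} becomes
\begin{equation}
\dot u_n=-u_n+\frac1p\sum_{k\ne n}\Big[W\Big(\frac{n-k}{p}\Big)+D_{nk}\Big]r_k+I(\xi_n)+\text{noise},
\label{eq:scaled}
\end{equation}
where $W(x)=\one_{|x|\le1}-\epsilon$, $r_k=1/(1+e^{-\beta u_k})$ and $\beta=Jp\tau/i_0$. The matrix $D$ holds the crosstalk. It has zero diagonal, and $D_{nk}=\sum_{\mu\ge2}(A^\mu_{nk}-q)$ for the Hebbian rule. The constants $J,\tau,i_0,\epsilon,d,w,v$ and the noise strength in Eq.~\eqref{eq:eom} stay fixed as $N$ and $p$ grow. We write
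\[
L=\ln(N/p).
\]

\subsection*{A droplet locked to a moving signal}

First consider one map and large $p$. A droplet that occupies $[b,a]$ in the frame of the cup produces the input and potential profiles
\begin{equation}
h(\xi)=\int_b^aW(\xi-y)\,dy+I(\xi),\qquad U(\xi)=\int_0^\infty e^{-s}h(\xi+vs)\,ds .
\label{eq:U}
\end{equation}
Its length is $\ell=a-b$, and far from it $U\to-\epsilon\ell$. We call $v$ \emph{trackable} if $b<a$ can be chosen so that two conditions hold.

(i) $U>0$ on $(b,a)$ and $U<0$ outside $[b,a]$, with $\kappa_a=-U'(a)>0$ and $\kappa_b=U'(b)>0$.

(ii) $\det\big[1-\int_0^\infty e^{-\lambda s}G(s)\,ds\big]\neq0$ whenever ${\rm Re}\,\lambda\ge0$, where
\begin{equation}
G(s)=e^{-s}\begin{pmatrix}W(vs)/\kappa_a& W(vs+\ell)/\kappa_a\\ W(vs-\ell)/\kappa_b& W(vs)/\kappa_b\end{pmatrix}.
\label{eq:G}
\end{equation}

These are the usual conditions for existence and linear stability of a stimulus-locked pulse, and the determinant is its Evans function \cite{Coombes,Folias}. They refer only to the network with one map. Appendix~\ref{app:droplet} verifies them over an explicit range of parameters, in which
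\begin{equation}
\ell=\ell_0+O(ve^{-1/v}),\qquad \ell_0=\frac{1+dw}{\epsilon+d/2}.
\label{eq:ell}
\end{equation}
Throughout that range $dw<\epsilon\ell$. The cup alone therefore cannot fire a neuron against the droplet's inhibition, and tracking relies on the stored map. The range includes $\epsilon=0.35$, $d=0.1$, $w=3$ and $0<v\le0.12$, which covers, in our units, the parameters of the capacity simulations in Ref.~\cite{Zhong}.

Fix a trackable $v$ and its droplet, and start the network at $u_n(0)=U(\xi_n(0))$. Let $\chi_n(t)=1$ if $\xi_n(t)\in[b,a]$ and $\chi_n(t)=0$ otherwise. We measure retrieval by
\begin{equation}
\Err(t)=\frac1p\sum_{n=1}^N|r_n(t)-\chi_n(t)| .
\end{equation}
This counts wrong activity anywhere in the network, on the scale of the droplet. Keeping $\Err$ small for a whole lap is a stricter demand than that of Ref.~\cite{Zhong}, which asks only that the droplet stay with the cup.

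\subsection*{Crosstalk and its effective temperature}

A membrane averages its input over one time constant. The crosstalk that an ideal droplet sends to neuron $n$ is therefore $p^{-1}(D\bar\chi)_n$, where $\bar\chi(t)=\int_0^te^{-s}\chi(t-s)\,ds$. After a transient, $p^{-1}\|\bar\chi\|_2^2$ approaches
\begin{equation}
Q=\int_0^\infty\!\!\int_0^\infty e^{-s-s'}\big(\ell-v|s-s'|\big)_+\,ds\,ds'=\ell-v\big(1-e^{-\ell/v}\big).
\label{eq:Q}
\end{equation}
Each Hebbian map adds $2Q/N$ to the variance of this crosstalk. The membrane potentials thus fluctuate at a temperature
\[
T_d=2QM/N .
\]
We have $Q<\ell$ because a moving droplet spreads its output over more synapses. This temperature is linear in the load. The one that Ref.~\cite{Zhong} assigns to the droplet's position grows as $\sqrt{M/N}$, which is the origin of the squared logarithm in Eq.~\eqref{eq:old}.

A distant neuron sits $\epsilon\ell$ below threshold, so one expects about $N\exp(-\epsilon^2\ell^2/2T_d)$ such neurons to ignite. They should begin to matter when their number reaches $p$. This estimate is a driven version of the argument of Tsodyks and Feigel'man for sparse patterns \cite{Tsodyks}.

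The estimate is not a proof. The synapses are symmetric and quenched, so the neurons in error are selected by the very crosstalk that they feed. Moreover, errors must be contained for a time that diverges with $N/p$. Following an idea that Newman used for the Hopfield model \cite{Newman}, we bound the crosstalk for all small sets of erring neurons at once. The main technical step is to obtain such a bound, with the sharp constant, for random permutations (Appendix~\ref{app:cross}). We then combine it with a nonlinear stability estimate for the edges that is uniform in time (Appendix~\ref{app:stab}).

\subsection*{Non-equilibrium memory capacity}

Our main result is that the estimate above is exact:
\begin{equation}
\boxed{\;M_c=\alpha_c(v)\,\frac{N}{\ln(N/p)},\qquad
\alpha_c(v)=\frac{\epsilon^2\ell^2}{4\big[\ell-v(1-e^{-\ell/v})\big]}\;}
\label{eq:main}
\end{equation}

\begin{theorem}\label{thm:main}
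Let $v$ be trackable and use the Hebbian rule.

(a) For every $\alpha<\alpha_c(v)$ and $\delta>0$ there is a constant $K$ with the following property. If $K\ln N\le p\le N/K$ and $M\le\alpha N/L$, then with probability at least $1-1/N$ we have $\Err(t)\le\delta$ throughout a lap, in every one of the $M$ maps.

(b) For every $\alpha>\alpha_c(v)$ there are $\delta_0,t_0>0$ with the following property. If $M=\lceil\alpha N/L\rceil$, $p/\ln N\to\infty$ and $N/p\to\infty$, then with probability tending to one, $\Err(t)>\delta_0$ at some time $t\le t_0$.
\end{theorem}

The capacity is thus at least of order $N/\ln N$ for every admissible $p$. Taking $p=\lfloor N/K\rfloor$ in part (a) stores about $\alpha N/\ln K$ maps, so it can be \emph{extensive}. Driving costs nothing in scaling relative to the static replica prediction of Ref.~\cite{Battaglia}.

The dependence on speed is also explicit. In the range of Eq.~\eqref{eq:ell},
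\[
\alpha_c(v)=\frac{\epsilon^2\ell_0^2}{4(\ell_0-v)}\big[1+O(ve^{-1/v})\big].
\]
For the parameters quoted above, this rises from $0.0995$ at low speed to $0.103$ at $v=0.12$. The gain is modest, but its sign has a definite consequence. A network loaded between these two values retrieves its maps accurately when driven quickly, and fails to do so when driven slowly.

\subsection*{Clipped synapses and short-ranged connections}

The same stability estimate improves on Eq.~\eqref{eq:old} for the clipped rule.

\begin{theorem}\label{thm:clip}
Let $v$ be trackable and use the clipped rule. For every $\delta>0$ there is a constant $K$ such that the conclusion of Theorem~\ref{thm:main}(a) holds whenever $K\ln N\le p\le N/K$ and $M\le N/(Kp)$.
\end{theorem}

Choosing $p=\lceil K\ln N\rceil$ stores of order $N/\ln N$ maps with binary synapses.

Both theorems let $p$ grow with $N$, whereas Eq.~\eqref{eq:old} was proposed for fixed $p$. In that limit it cannot hold, even under a lenient definition of retrieval. Fix $\varphi\in(\epsilon,1]$ and a window of fixed width that moves with the cup. Say that the droplet \emph{survives} at time $t$ if the sum of the rates $r_n$ in the window is at least $1$, and is at least a fraction $\varphi$ of the sum over all neurons.

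\begin{theorem}\label{thm:fixed}
Fix $p$ and switch off the noise. Let $f$ be the logistic function or a step, and let the initial potentials be bounded below by a constant. There are constants $k_0$ and $t_0$ such that, for either rule and for $N^{1-1/k_0}\ll M\ll N$, with probability tending to one the droplet fails to survive at some time $t\le t_0$.
\end{theorem}

The load $N/(\ln N)^2$ lies in this range. The constant $k_0$ is at least the number of neurons in the window, so the two laws separate only at very large $N$. Theorem~\ref{thm:fixed} therefore does not conflict with the simulations of Ref.~\cite{Zhong}, which used $p=10$ and $N\le8000$.

We have shown that the capacity of a driven Hebbian place cell network is set by the ignition of distant neurons, and that it depends on the drive only through the droplet length $\ell$ and the averaged activity $Q$. Our results are asymptotic, and they leave three questions open. Theorem~\ref{thm:main}(b) marks the end of accurate retrieval, but does not exclude a degraded droplet at higher loads. For clipped synapses we have a lower bound and no sharp constant. At fixed $p$ we have an upper bound on the capacity exponent and not its value.

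\begin{thebibliography}{99}
\bibitem{OKeefe} J. O'Keefe and J. Dostrovsky, Brain Res. \textbf{34}, 171 (1971).
\bibitem{Amari} S. Amari, Biol. Cybern. \textbf{27}, 77 (1977).
\bibitem{Samsonovich} A. Samsonovich and B. L. McNaughton, J. Neurosci. \textbf{17}, 5900 (1997).
\bibitem{Battaglia} F. P. Battaglia and A. Treves, Phys. Rev. E \textbf{58}, 7738 (1998).
\bibitem{Monasson} R. Monasson and S. Rosay, Phys. Rev. E \textbf{87}, 062813 (2013); \textbf{89}, 032803 (2014).
\bibitem{Centonze} M. S. Centonze, A. Treves, E. Agliari and A. Barra, arXiv:2408.13856.
\bibitem{Folias} S. E. Folias and P. C. Bressloff, SIAM J. Appl. Math. \textbf{65}, 2067 (2005).
\bibitem{Fung} C. C. A. Fung, K. Y. M. Wong and S. Wu, Neural Comput. \textbf{22}, 752 (2010).
\bibitem{Zhong} W. Zhong, Z. Lu, D. J. Schwab and A. Murugan, arXiv:1809.11167; Neural Comput. \textbf{32}, 1033 (2020).
\bibitem{Spalla} D. Spalla, I. M. Cornacchia and A. Treves, eLife \textbf{10}, e69499 (2021).
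\bibitem{Coombes} S. Coombes and M. R. Owen, SIAM J. Appl. Dyn. Syst. \textbf{3}, 574 (2004).
\bibitem{Tsodyks} M. V. Tsodyks and M. V. Feigel'man, Europhys. Lett. \textbf{6}, 101 (1988).
\bibitem{Newman} C. M. Newman, Neural Networks \textbf{1}, 223 (1988).
\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, 1990), Ch.~2, Theorem 4.1.
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963), Theorem 4.
\bibitem{JoagDev} K. Joag-Dev and F. Proschan, Ann. Statist. \textbf{11}, 286 (1983).
\bibitem{Pinelis} I. Pinelis, Ann. Probab. \textbf{22}, 1679 (1994), Theorem 3.5.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Theorem 2.3.6.
\end{thebibliography}

\appendix

\section{Equations for the traveling droplet}
\label{app:droplet}

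Put $z=e^{-1/v}$, $a_0=\ell_0/2-v(1+1/d)$ and $b_0=a_0-\ell_0$.

\begin{proposition}
Suppose that $10z\le d<1$, and that every point of the square $|a-a_0|,|b-b_0|\le5vz/d$ satisfies
\[
0\le a\le w-1,\qquad -w\le b\le-1,\qquad \ell\ge2,\qquad dw<\epsilon\ell<2 .
\]
Then $v$ is trackable, with $(a,b)$ in the square and $|\ell-\ell_0|\le4vz/(2\epsilon+d)$.
\end{proposition}

For $\epsilon=0.35$, $d=0.1$, $w=3$ and $v\le0.12$ we have $\ell_0=3.25$, $a_0=1.625-11v$, $b_0=-1.625-11v$ and $5vz/d<0.002$. The hypotheses then hold.

\begin{proof}
\emph{Edge conditions.} Let $\Theta(x)=-1+(x+1)_+-(x-1)_+$. Then
\[
h(\xi)=\Theta(\xi-b)-\Theta(\xi-a)-\epsilon\ell+d\big[(\xi+w)_+-2\xi_++(\xi-w)_+\big].
\]
The integral in Eq.~\eqref{eq:U} sends $\xi_+$ to $\xi+v$ for $\xi\ge0$, and to $ve^{\xi/v}$ for $\xi\le0$. Write $H(\zeta)=e^{-(\ell-1)\zeta/v}-e^{-(\ell+1)\zeta/v}$, so that $0<H(1)\le z$. On the square, $U(a)=0$ and $U(b)=0$ read
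\begin{align*}
\epsilon\ell&=1-v+d(w-a-v)+R_a,& R_a&=vz+dv\,e^{(a-w)/v},\\
\epsilon\ell&=1+v+d(w+b+v)+R_b,& R_b&=-vz-vH(1)-2dv\,e^{b/v}+dv\,e^{(b-w)/v},
\end{align*}
with $0\le R_a\le2vz$ and $-4vz\le R_b\le0$. Adding and subtracting gives
\[
\ell=\ell_0+\frac{R_a+R_b}{2\epsilon+d},\qquad a+b=a_0+b_0+\frac{R_a-R_b}{d}.
\]
The right sides define a continuous map of the square into itself. Brouwer's theorem gives a solution, and the bound on $\ell$ follows.

\emph{Condition (i).} Outside $(b-1,a+1)$ we have $h\le dw-\epsilon\ell<0$, and on $[b+1,a-1]$ we have $h\ge2-\epsilon\ell>0$. On the two intervals in between, $h$ is strictly monotone because $d<1$. So $h$ has exactly two zeros $b'<a'$.

The function $e^{-\xi/v}U$ has derivative $-e^{-\xi/v}h/v$. It increases up to $b'$, decreases up to $a'$, and then increases to $0$. Since it vanishes at $b$ and $a$, we must have $b<b'<a<a'$, and (i) follows.

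\emph{Condition (ii).} Differentiating $U$ gives
\begin{align*}
\kappa_a&=1-z+d\big(1-e^{(a-w)/v}\big),\\
\kappa_b&=1-z-H(1)+d\big(1-2e^{b/v}+e^{(b-w)/v}\big).
\end{align*}
The terms proportional to $d$ are at least $0.8d\ge8z$, so $\kappa_a,\kappa_b\ge1+6z$. With $\zeta=1+\lambda$, the determinant in (ii) multiplied by $\zeta^2\kappa_a\kappa_b$ equals
\[
F_aF_b-\epsilon\big(\epsilon-H(\zeta)\big),\qquad F_{a,b}=\zeta\kappa_{a,b}-1+\epsilon+e^{-\zeta/v}.
\]
For ${\rm Re}\,\zeta\ge1$ we have ${\rm Re}\,F_{a,b}\ge\epsilon+5z$ and $|H(\zeta)|\le2z$. The first term therefore has the larger modulus, and the determinant does not vanish.
\end{proof}

\section{Stability of the droplet under crosstalk}
\label{app:stab}

In Appendices~\ref{app:stab}--\ref{app:cap}, limits are taken along an arbitrary sequence with $p/\ln N\to\infty$ and $N/p\to\infty$. This suffices for Theorems~\ref{thm:main}(a) and \ref{thm:clip}. Indeed, if no $K$ existed, the counterexamples for $K=1,2,\dots$ would form such a sequence, with $Mp/N\to0$ in the clipped case.

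Let $e_n=r_n-\chi_n$, and for any function of time let $\bar r(t)=\int_0^te^{-s}r(t-s)\,ds$. Integrating Eq.~\eqref{eq:scaled} gives, uniformly over neurons and over a lap,
\begin{equation}
u_n(t)=U(\xi_n(t))+c_n(t)+\nu_n(t)+o(1),\qquad
c_n=\frac1p\sum_kW\Big(\frac{n-k}p\Big)\bar e_k,\qquad \nu_n=\frac1p(D\bar r)_n .
\label{eq:decomp}
\end{equation}
Here we used that $U(\xi_n(t))$ solves $\dot U=-U+h$, and that the input from $\chi$ and the cup is $h(\xi_n)+O(1/p)$. When $\xi_n$ wraps around the ring, $U$ jumps by only $o(1)$.

The remainder also contains the integrated noise, an Ornstein--Uhlenbeck process with standard deviation $O(1/p)$. Its maximum over neurons and over a lap exceeds $p^{-1/4}$ with probability $O(N^2e^{-c_0p^{3/2}})$ for some $c_0>0$. We exclude this event.

Fix $\eta>0$. Choose $B>\max(|a|,|b|)+1$ such that $U\le-\epsilon\ell+\eta$ for $|\xi|>B$. Call a neuron \emph{near} if $|\xi_n|\le B$, and \emph{far} otherwise. For small $\delta>0$, split $\Err=\Err_1+\Err_2+\Err_3$ according to three zones:
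\begin{enumerate}
\item neurons within $\sqrt\delta$ of $a$ or $b$;
\item the other near neurons;
\item the far neurons.
\end{enumerate}
Constants in $O(\cdot)$ do not depend on $\delta$, $N$ or $t$.

\begin{lemma}\label{lem:stab}
Suppose that, whenever $\Err_j\le2\delta^j$ for $j=1,2,3$ throughout $[0,t]$, the crosstalk at time $t$ obeys

{\rm(H1)} $p^{-1}\sum_{n\ \rm near}|\nu_n|=O(\delta^3)$;

{\rm(H2)} $\nu_n\le\epsilon\ell-3\eta$ for all but at most $\delta^3p/2$ neurons.

\noindent Then, for $\delta$ small and $N$ large, $\Err_j\le\delta^j$ throughout the lap.
\end{lemma}

\begin{proof}
The $\Err_j$ start at $o(1)$ and are continuous apart from isolated jumps of size $O(1/p)$. It is therefore enough to show that the bounds $\Err_j\le2\delta^j$ on $[0,t]$ imply $\Err_j\le\delta^j$ there. Under these bounds $|c_n|\le3\delta$, because $|W|\le1$. Note also that $Ne^{-\beta x}\to0$ for each fixed $x>0$. Thus neurons whose potentials have the correct sign, with a fixed margin, contribute $o(1)$ to the error in total.

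\emph{Zone 3.} By Eq.~\eqref{eq:decomp} and (H2), all but $\delta^3p/2$ far neurons have $u_n\le-\eta$. Hence $\Err_3\le\delta^3/2+o(1)$.

\emph{Zone 2.} By (i), $|U|$ is at least a constant times $\sqrt\delta$ in this zone. By (H1), only $O(\delta^{9/4}p)$ near neurons have $|\nu_n|>\delta^{3/4}$. All others have the sign of $U$, with a fixed margin. Hence $\Err_2=O(\delta^{9/4})\le\delta^2$.

\emph{Zone 1.} Let $x_a(t)=p^{-1}\sum_{|\xi_n-a|\le\sqrt\delta}e_n(t)$, define $x_b$ likewise, and put $x=(x_a,x_b)$. Define $c_a$ and $c_b$ by
\[
\big(c_a/\kappa_a,\;c_b/\kappa_b\big)(t)=\int_0^tG(s)\,x(t-s)\,ds .
\]
We claim that $c_n=c_a+O(\delta^{3/2})$ for $|\xi_n-a|\le\sqrt\delta$. In $c_n(t)$, the error $e_k(t-s)$ carries the weight $e^{-s}W(\xi_n(t)+vs-\xi_k(t-s))$, apart from wrapped terms of total size $o(1)$. Zones 2 and 3 contribute $O(\delta^2)$. For $k$ in zone 1, replacing $\xi_n$ and $\xi_k$ by the positions of their edges moves the argument of $W$ by at most $2\sqrt\delta$. This can change $W$ only on a set of $s$ of measure $8\sqrt\delta/v$. Since $\Err_1\le2\delta$, the claim follows.

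By (H1), all but $O(\delta^{3/2}p)$ neurons near $a$ have $|\nu_n|\le\delta^{3/2}$. For these,
\[
u_n=U(\xi_n)+c_a+O(\delta^{3/2}).
\]
Now $U'$ is Lipschitz, because $vU'=U-h$. So $U'\le-\kappa_a/2$ near $a$, and $U(a+c_a/\kappa_a)+c_a=O(\delta^2)$. These neurons therefore fire to the left of $a+c_a/\kappa_a$ and are silent to its right, with a fixed margin, except in a layer of width $O(\delta^{3/2})$. The edge $b$ is treated in the same way. We conclude that, throughout $[0,t]$,
\[
x=G*x+O(\delta^{3/2}),\qquad \Err_1=|x_a|+|x_b|+O(\delta^{3/2}).
\]
The Paley--Wiener theorem \cite{GLS} states that an integrable matrix kernel satisfying (ii) has an integrable resolvent $R$. That is, $x=G*x+\phi$ implies $x=\phi+R*\phi$. Hence $x=O(\delta^{3/2})$ uniformly in time, and $\Err_1\le\delta$.
\end{proof}

\section{Crosstalk from random maps}
\label{app:cross}

Let $\psi(x)=e^x-1-x$, so that $0\le\psi(x)\le x^2e^{|x|}/2$. We use four standard results.

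(T1) A convex function of the sum of a sample has no larger mean when the sample is drawn without replacement than when it is drawn with replacement \cite{Hoeffding}. The proof applies unchanged to vectors. In particular, for a sum $Z$ of $m$ draws from a centered population bounded by $1$ with variance $V$, we have $\E e^{\lambda Z}\le\exp[mV\psi(|\lambda|)]$.

(T2) The entries of a uniformly permuted vector are negatively associated, and so is a union of independent such families \cite{JoagDev}. For such variables, take nonnegative functions of disjoint groups, all increasing or all decreasing. The mean of their product is at most the product of their means.

(T3) A sum $g$ of $m$ independent centered Euclidean vectors, each with squared norm at most $V$, obeys $\Pr(\|g\|_2>x)\le2e^{-x^2/2mV}$ \cite{Pinelis}.

(T4) If $L^{-1}\ln\E e^{\theta LZ}\to c\theta^2$ for all real $\theta$, with $c>0$, then $L^{-1}\ln\Pr(Z>x)\to-x^2/4c$ for $x>0$ (G\"artner--Ellis \cite{DZ}).

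For one random map $\pi$, let $\tilde A_{nk}=A_{nk}-q$ for $n\ne k$ and $\tilde A_{nn}=0$. We have $\tilde A_{nk}=\Gamma(\pi(n),\pi(k))$ for a fixed symmetric matrix $\Gamma$. Each row of $\Gamma$ sums to zero and has squared norm at most $2p$.

We will use a splitting identity. If $\Lambda$ is a uniformly random subset of the neurons, then for any matrix with zero diagonal, such as $\tilde A$ or $D$,
\begin{equation}
\one_T\cdot\tilde A\one_S=4\,\E_\Lambda\big[\one_{T\cap\Lambda}\cdot\tilde A\one_{S\setminus\Lambda}\big].
\label{eq:split}
\end{equation}

\subsection*{One map}

Put $\omega=pL^2/N=L^2e^{-L}$.

\begin{lemma}\label{lem:mgf}
Fix $\sigma,\rho,\theta>0$ with $\theta\sigma\le1/4$, and let $\lambda=\pm\theta L/p$. Let $|T|\le\sigma p$. Let $y\in[0,1]^N$ vanish on $T$, with $\|y\|_2^2\le\rho p$ and $\|y\|_1=O(p)$. Then, uniformly in $T$ and $y$,
\[
\ln\E\exp\big(\lambda\,\one_T\cdot\tilde Ay\big)\le\big(\theta^2\sigma\rho+o(1)\big)\,\omega .
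\]
\end{lemma}

\begin{proof}
Let $m=|T|$ and $g(x)=\sum_{n\in T}\Gamma(x,\pi(n))$, so that $\one_T\cdot\tilde Ay=\sum_{k\notin T}y_kg(\pi(k))$. Condition on the positions of $T$. The values $g(\pi(k))$, $k\notin T$, are then a uniformly permuted vector, with sum $-\one_T\cdot\tilde A\one_T$. By (T2) and $1+x\le e^x$, the conditional mean of the exponential is at most $e^{Y_1+Y_2}$, where
\[
Y_1=-\frac{\lambda\|y\|_1}{N-m}\,\one_T\cdot\tilde A\one_T,\qquad
Y_2=\frac1{N-m}\sum_k\sum_{x=1}^N\psi\big(\lambda y_kg(x)\big).
\]

We first bound $Y_2$. Each $g(x)$ is a sum of $m$ draws from a centered population of variance at most $q$. Since $\lambda\to0$ and $\lambda^2mq\to0$, (T1) gives
\[
\E Y_2\le(1+o(1))\tfrac12\lambda^2mq\|y\|_2^2\le\big(\theta^2\sigma\rho+o(1)\big)\omega .
\]
Let $Z=\|g\|_2^2/(8pm)$. For draws with replacement, (T3) gives $\Pr(Z>x)\le2e^{-2x}$ and so $\E e^Z\le3$. By (T1), the bound $\E e^Z\le3$ also holds without replacement. As $|\lambda g|\le L/4$, we have $0\le Y_2\le O(\omega e^{L/4})\,Z$. Therefore
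\[
\E e^{2Y_2}\le1+2\E Y_2+2\E\big[Y_2^2e^{2Y_2}\big]=1+2\E Y_2+O(\omega^2e^{L/2}),
\]
and the last term is $o(\omega)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\ln\E\exp\big(\lambda\,\one_T\cdot\tilde Ay\big)\le\big(\theta^2\sigma\rho+o(1)\big)\omega+\tfrac12\ln\E e^{2Y_1}.
\label{eq:rec}
\end{equation}

It remains to bound the last term. Let $\Phi$ be the maximum of $\ln\E\exp(\pm\lambda\one_{T'}\cdot\tilde A\one_{T''})$ over both signs and over disjoint sets $T',T''$ of size at most $\sigma p$. Eq.~\eqref{eq:split} and Jensen's inequality give
\[
\ln\E e^{2Y_1}\le\frac{8\|y\|_1}{N-m}\,\Phi=O(p/N)\,\Phi .
\]
Applying Eq.~\eqref{eq:rec} to indicator vectors now yields $\Phi\le O(\omega)+O(p/N)\Phi$. Hence $\Phi=O(\omega)$, and the last term of Eq.~\eqref{eq:rec} is $o(\omega)$.
\end{proof}

\subsection*{Uniform upper bounds}

For the Hebbian rule, write $\langle T,y\rangle=p^{-2}\,\one_T\cdot Dy$. Fix $B'>0$. Call a set or a vector \emph{local} if it is supported on at most $B'p$ consecutive neurons of map 1.

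\begin{lemma}\label{lem:unif}
Let $M\le\alpha N/L$ and $C_\alpha=8(3+\alpha)$. Fix $\rho>0$ and $0<\sigma<1/16$. With probability $1-O(e^{-p})$, the following hold for all sets $T$ and vectors $y$ of the stated kinds.

(a) If $|T|\le\sigma p$, $y\in[-1,1]^N$ and $\|y\|_1\le\sigma p$, then $|\langle T,y\rangle|\le C_\alpha\sigma^{3/2}$.

(b) If $|T|\le\sigma p$, $y\in[0,1]^N$ is local, $\|y\|_2^2\le\rho p$ and $4\sigma<\sqrt{\alpha\rho}$, then
$|\langle T,y\rangle|\le2\sigma\sqrt{\alpha\rho}+2C_\alpha\sigma^{3/2}$.

(c) If $T$ and $y\in[0,1]^N$ are both local, then $|\langle T,y\rangle|=o(1)$.
\end{lemma}

\begin{proof}
Consider a family of at most $e^{(\Sigma+o(1))pL}$ pairs $(T,y)$ as in Lemma~\ref{lem:mgf}. The maps are independent, so
\[
\ln\E e^{\pm\theta pL\langle T,y\rangle}\le\big(\alpha\theta^2\sigma\rho+o(1)\big)pL .
\]
Markov's inequality and a union bound give, with probability at least $1-e^{-p}$,
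\begin{equation}
\max|\langle T,y\rangle|\le\Sigma/\theta+\alpha\theta\sigma\rho+o(1).
\label{eq:union}
\end{equation}
The number of sets of size at most $\sigma p$ is at most $(eN/\sigma p)^{\sigma p}=e^{(\sigma+o(1))pL}$.

(a) For $y=\one_S$ with $S$ disjoint from $T$, take $\Sigma=2\sigma$, $\rho=\sigma$ and $\theta=\sigma^{-1/2}$. This gives $(2+\alpha)\sigma^{3/2}+o(1)$. Overlapping sets cost a factor $4$, by Eq.~\eqref{eq:split}. The positive and negative parts of a general $y$ are convex combinations of indicators of sets of size at most $\lceil\sigma p\rceil$, which costs a factor $2$. The rounding is absorbed in $C_\alpha$.

(b) The part of $y$ on $T$ is covered by (a). Round the other entries at random, without bias, to adjacent multiples of $1/j$, where $j$ is a large fixed integer. By linearity it suffices to treat the rounded vectors. They have squared norm at most $\rho'p$, with $\sqrt{\rho'}=\sqrt\rho+\sqrt{B'}/j$, and there are at most $N(j+1)^{B'p}=e^{o(pL)}$ of them. Eq.~\eqref{eq:union} with $\Sigma=\sigma$ and $\theta=(\alpha\rho')^{-1/2}$ gives $2\sigma\sqrt{\alpha\rho'}+o(1)$. This proves (b) for $j$ large.

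(c) By convexity and Eq.~\eqref{eq:split}, it suffices to treat disjoint local sets. There are at most $N^24^{B'p}=e^{o(pL)}$ such pairs. Use Eq.~\eqref{eq:union} with $\Sigma=0$, $\sigma=\rho=B'$ and $\theta$ arbitrarily small.
\end{proof}

\subsection*{A matching lower bound}

\begin{lemma}\label{lem:lower}
Let $ML/N\to\alpha>0$. Let $y\in[0,1]^N$ be nonrandom and supported on a set $S$ of $O(p)$ neurons, with $\|y\|_2^2/p\to\rho>0$. If $0<x<2\sqrt{\alpha\rho}$, then with probability tending to one, more than $p$ neurons outside $S$ have $p^{-1}(Dy)_n>x$.
\end{lemma}

\begin{proof}
Write $Z_n=p^{-1}(Dy)_n=\sum_{\mu\ge2}X^\mu_n$, where $X^\mu_n=p^{-1}(\tilde A^\mu y)_n$. Each $X=X^\mu_n$ is $1/p$ times the centered sum of $2p$ draws without replacement from $\{y_k\}_{k\ne n}$. Hence $|X|\le2$ and $\E X^2=(2\rho+o(1))/N$.

For every fixed $\theta'$, (T1) gives $\E\cosh(\theta'LX)-1\le(\theta'^2\rho+o(1))L^2/N$. For $j=3,4$ and $\theta'\ge4|\theta|$, we have $|s|^je^{2|\theta s|}\le C\theta'^{-j}(\cosh\theta's-1)$ for all $s$, with an absolute constant $C$. Since $\theta'$ can be arbitrarily large,
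\begin{equation}
\E\big[|LX|^je^{2|\theta LX|}\big]=o(L^2/N),\qquad j=3,4 .
\label{eq:mom}
\end{equation}

Let $\mathcal F$ record the positions of $S$ in all the maps. For $n\notin S$, put $\Xi_\mu=\E[e^{\theta LX^\mu_n}\mid\mathcal F]-1$. These variables do not depend on $n$, and they are independent and identically distributed in $\mu$. Taylor's formula and Eq.~\eqref{eq:mom} give $\E\Xi_\mu=(\theta^2\rho+o(1))L^2/N$.

Because $\sum_nX^\mu_n=0$, we have
\[
\E[X^\mu_n\mid\mathcal F]=-\frac1{N-|S|}\sum_{k\in S}X^\mu_k .
\]
This is $O(p/N)$ surely, so $\Xi_\mu\ge-1/2$ for large $N$ by Jensen's inequality. Its mean square is $o(1/N)$. Writing $\Xi_\mu=\theta L\,\E[X^\mu_n\mid\mathcal F]+\E[\psi(\theta LX^\mu_n)\mid\mathcal F]$ and using Eq.~\eqref{eq:mom}, we get $\E\Xi_\mu^2=o(L^2/N)$.

Since $\Xi-\Xi^2\le\ln(1+\Xi)\le\Xi$ for $\Xi\ge-1/2$, Chebyshev's and Markov's inequalities now give
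\[
L^{-1}\ln\E\big[e^{\theta LZ_n}\mid\mathcal F\big]=L^{-1}\sum_{\mu\ge2}\ln(1+\Xi_\mu)\to\alpha\rho\theta^2
\]
in probability. Every subsequence has a further subsequence along which this holds almost surely for all rational $\theta$, and hence for all $\theta$ by convexity. By (T4), the conditional mean number of $n\notin S$ with $Z_n>x$ is therefore
\[
p\exp\Big[L\Big(1-\frac{x^2}{4\alpha\rho}+o(1)\Big)\Big]\gg p
\]
in probability. Given $\mathcal F$, each $(X^\mu_n)_{n\notin S}$ is a uniformly permuted vector, independently in $\mu$. By (T2), the events $\{Z_n>x\}$ are then negatively correlated. The conditional variance of their number is at most its conditional mean, and the lemma follows from Chebyshev's inequality.
\end{proof}

\section{Proof of the memory capacity}
\label{app:cap}

Counting the overlap of two shifted droplets gives, for fixed $t_1$ and uniformly in $0\le t'\le\min(t,t_1)$,
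\begin{equation}
\frac1p\Big\|\int_0^{t'}e^{-s}\chi(t-s)\,ds\Big\|_2^2=Q_{t'}+o(1).
\label{eq:Qt}
\end{equation}
Here $Q_{t'}$ is the integral in Eq.~\eqref{eq:Q} restricted to $[0,t']^2$. It increases to $Q$ as $t'\to\infty$.

\subsection*{Below capacity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The condition $\alpha<\alpha_c$ says that $2\sqrt{\alpha Q}<\epsilon\ell$. Choose $\eta>0$ with
\[
2\sqrt{\alpha(Q+\eta)}\le\epsilon\ell-4\eta .
\]
Then choose, in this order, $B$ as in Appendix~\ref{app:stab}, a large $t_1$, and a small $\delta$. Set $B'=2B+vt_1+1$. We use Lemma~\ref{lem:unif} for finitely many values of $\sigma$ and $\rho$, and verify the hypotheses of Lemma~\ref{lem:stab}.

Split the rates at each time as $r=r^{\rm near}+r^{\rm far}$. Each $r^{\rm near}(t')$ is local, with squared norm at most $(2B+1)p$. Also $\|\bar r^{\rm far}\|_1\le2\delta^3p$.

\emph{(H1).} Let $T$ be the set of near neurons at which $\nu_n$ has a given sign. By Lemma~\ref{lem:unif}(c), $\langle T,\bar r^{\rm near}\rangle=o(1)$. The vector $\bar r^{\rm far}$ is a convex combination of indicators $\one_S$ with $|S|\le3\delta^3p$. Since $D$ is symmetric, $\langle T,\one_S\rangle=\langle S,\one_T\rangle$, which is $O(\delta^3)$ by Lemma~\ref{lem:unif}(b). Adding the two signs proves (H1).

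\emph{(H2).} Put $\sigma=\delta^3/2$, and let $T$ be any set of $\lfloor\sigma p\rfloor$ neurons. Write
\[
\bar r=y+y'+\bar r^{\rm far},\qquad y=\int_0^{\min(t,t_1)}e^{-s}r^{\rm near}(t-s)\,ds .
\]
The vector $y$ is local. It differs from the vector in Eq.~\eqref{eq:Qt} by $O(\delta p)$ in $\ell^1$ norm, and both have entries in $[0,1]$. Hence $\|y\|_2^2\le(Q+\eta)p$. The remainder $y'$ is a mixture of vectors $r^{\rm near}(t')$ with total weight at most $e^{-t_1}$.

Apply Lemma~\ref{lem:unif}(b) to $y$ and $y'$, and Lemma~\ref{lem:unif}(a), with $4\sigma$ in place of $\sigma$, to $\bar r^{\rm far}$. This gives
\[
\frac1{|T|}\sum_{n\in T}\nu_n=\frac{p}{|T|}\langle T,\bar r\rangle\le2\sqrt{\alpha(Q+\eta)}+O(e^{-t_1})+O(\delta^{3/2})+o(1).
\]
The constant multiplying $e^{-t_1}$ depends only on $\alpha$ and $B$. So for $t_1$ large and $\delta$ small, the right side is below $\epsilon\ell-3\eta$. Thus no set of $\lfloor\sigma p\rfloor$ neurons can all exceed $\epsilon\ell-3\eta$, which is (H2).

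Lemma~\ref{lem:stab} gives $\Err\le3\delta$ throughout the lap, and $\delta$ was arbitrarily small. The failure probability is $O(e^{-p})$ for each map. Since $M\le N$ and $p\gg\ln N$, the total over all maps is eventually below $1/N$.
\end{proof}

\subsection*{Above capacity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Now $2\sqrt{\alpha Q}>\epsilon\ell$. Choose $t_0$ and $\eta>0$ with $2\sqrt{\alpha Q_{t_0}}>\epsilon\ell+3\eta$. Let $S$ be the set of neurons visited by the ideal droplet up to time $t_0$. By Eq.~\eqref{eq:Qt} and Lemma~\ref{lem:lower}, with probability tending to one, more than $p$ neurons outside $S$ have
\[
p^{-1}\big(D\bar\chi(t_0)\big)_n>\epsilon\ell+3\eta .
\]

Suppose that $\Err\le\delta_0$ on $[0,t_0]$, where $\delta_0<\min(\eta,1/32)$. Then $\|\bar e(t_0)\|_1\le\delta_0p$ and $|c_n|\le\delta_0$. If a set $T$ of $\lceil\delta_0p\rceil$ neurons had $p^{-1}(D\bar e)_n<-\eta$, Lemma~\ref{lem:unif}(a) would give
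\[
\eta\delta_0\le|\langle T,\bar e\rangle|\le C_{2\alpha}(2\delta_0)^{3/2}.
\]
This is false for small $\delta_0$, so no such set exists.

We have $\nu=p^{-1}D(\bar\chi+\bar e)$, and $U\ge-\epsilon\ell$ everywhere. By Eq.~\eqref{eq:decomp}, at least $(1-\delta_0)p$ neurons outside $S$ therefore have $u_n(t_0)>0$. Each of them has $r_n>1/2$ and $\chi_n=0$. Hence $\Err(t_0)\ge(1-\delta_0)/2>\delta_0$, a contradiction.
\end{proof}

\subsection*{Clipped synapses}

\begin{proof}[Proof of Theorem~\ref{thm:clip}]
Here $D_{nk}\in\{0,1\}$ and $D_{nk}\le\sum_{\mu\ge2}A^\mu_{nk}$, and we may assume that $Mq\to0$. Take $\eta=\epsilon\ell/4$, $B$ as in Appendix~\ref{app:stab}, and $\delta$ small.

Fix a neuron $n$ and an arc of at most $(2B+1)p$ neurons. Let $Z$ be the sum of $D_{nk}$ over the arc. By (T1) and the independence of the maps,
\[
\E e^Z\le\exp\big[(e-1)Mq(2B+1)p\big]=e^{o(p)} .
\]
So $Z\le\delta^3p$ except with probability $e^{-\delta^3p/2}$. A union bound over neurons, arcs and retrieved maps costs only a power of $N$.

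On the resulting event, near activity contributes at most $\delta^3$ to any $\nu_n$. Far activity contributes at most $2\delta^3$, because $D_{nk}\le1$. Thus $0\le\nu_n\le3\delta^3$ for every $n$. Both (H1) and (H2) hold, and Lemma~\ref{lem:stab} applies.
\end{proof}

\section{Failure at fixed synaptic range}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $u_n(0)\ge-u_0$ for all $n$, and put $c_1=(1-\epsilon/\varphi)/2p>0$. Choose $t_0$ with $c_1(1-e^{-t_0})>u_0e^{-t_0}$. Let $S$ be the set of neurons that lie in the window at some time up to $t_0$, and put $k_0=|S|$. Call $n\notin S$ \emph{linked} if it is a neighbor of each member of $S$ in at least one map.

Suppose that the droplet survives throughout $[0,t_0]$. Let $R_{\rm in}$ and $R_{\rm tot}$ be the summed rates in the window and in the network. Since $Mq\to0$, under either rule a linked neuron receives a recurrent input of at least
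\[
p^{-1}\big[R_{\rm in}-(\epsilon+o(1))R_{\rm tot}\big]\ge c_1 .
\]
Hence $\dot u_n\ge-u_n+c_1$, so $u_n(t_0)>0$ and $r_n(t_0)\ge1/2$. But survival requires $R_{\rm tot}\le k_0/\varphi$. There can therefore be at most $2k_0/\varphi$ linked neurons.

To count them, assign to each $k\in S$ its own group of $m=\lfloor(M-1)/k_0\rfloor$ maps other than map 1. Count only those $n\notin S$ that neighbor each $k$ in a map of its own group. The groups are independent, so the mean count is
\[
(N-k_0)\big[1-(1-q)^m\big]^{k_0}\sim N(mq)^{k_0}.
\]
This diverges when $M\gg N^{1-1/k_0}$.

Two given neurons both miss $k$ throughout its group with probability at most $(1-q)^{2m}$. The events being counted are therefore negatively correlated, and the variance of the count is at most its mean. By Chebyshev's inequality, the count exceeds $2k_0/\varphi$ with probability tending to one. On that event the droplet cannot survive throughout $[0,t_0]$.
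\end{proof}

\end{document}
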